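\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks=true, citecolor=blue]{hyperref}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\theoremstyle{remark}
\newtheorem*{rmk*}{Remark}

\newcommand{\tube}{\mathbb T}
\newcommand{\Pt}{\mathcal P_\tube}
\newcommand{\Ft}{\mathcal F_\tube}
\newcommand{\bfull}{b^\mathrm{F}}
\newcommand{\betafull}{\beta^\mathrm{F}_\tube}

\title{A short proof of the infinite-force asymptotes\\
for polygons in a lattice tube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study self-avoiding polygons in an $L\times M$ tube of $\mathbb Z^3$, with a
force $f$ acting along the tube. Beaton, Eng and Soteros determined the
asymptotes of the free energy under infinite stretching ($f\to\infty$) and
infinite compression ($f\to-\infty$). We give short, self-contained proofs of
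both results, for every tube size. The compressive limit is reduced to the limit
of a finite sum, and the stretching limit to a count of unrestricted walks.
Neither proof needs concatenation, density functions or transfer matrices.
\end{abstract}

\section{Introduction}\label{sec:intro}

Experiments in which a single polymer molecule is pulled or squeezed have
prompted many studies of lattice models with an applied force; see for
example~\cite{Beaton,JW,BO}. For ring polymers the usual model is the
self-avoiding polygon, with the force coupled to its span. Janse van Rensburg et
al~\cite{JOTW} investigated this model on the cubic lattice, and Atapour et
al~\cite{ASW} in a lattice tube.

Beaton, Eng and Soteros~\cite{BES} (see also~\cite{BESabstract}) found the
behaviour of the free energy at both extremes of the force. As $f\to\infty$ it is
asymptotic to $f/2$, with or without the tube. As $f\to-\infty$, in a tube with
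$W$ vertices in each cross-section, it is asymptotic to $(\betafull+f)/W$. Here
$\betafull$ is the growth rate of \emph{full blocks}, the slices of polygons in
which no vertex of the tube is left vacant. These are Theorems 3, 4 and 5
of~\cite{BES}, and we reprove all three.

The original proofs pass to subclasses of polygons that can be concatenated, and
apply the theory of density functions and Legendre transforms
from~\cite[Chapter 3]{JvR}. The densities are estimated near the ends of their
domains with Stirling's formula, an argument that in the compressive case is
modelled on~\cite{RW}. That case also requires a second ensemble, of fixed span,
whose density function must be related to the first. A later route to the
stretching limit combines two results. Guttmann et al~\cite{GJJW} used unfolding
to show that pulled polygons have the free energy of walks pulled with half the
force, and the asymptote for walks is known~\cite{JW,JSW}.

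Our main simplification concerns compression. We weight blocks by both their
extent and their length. The free energy is then bounded above as soon as the
blocks of \emph{one} fixed extent have total weight less than $1$. This total is
a finite sum, so $f$ can be sent to $-\infty$ term by term, and only the full
blocks survive. The matching lower bound comes from closing each block into a
polygon with a bounded number of extra vertices.

The ingredients have precedents. Cutting polygons into blocks is used
in~\cite[Lemma 6]{BES}. A bounded closing of full blocks is asserted in the proof
of~\cite[Lemma 7]{BES}, and we prove one here using the pairings familiar from
transfer-matrix theory~\cite[Section 4.1]{BES}. Controlling a zero-temperature
limit by finite-volume ground states is a classical idea in statistical
mechanics; see Aizenman and Lieb~\cite{AL}. For stretching we borrow two devices:
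sharing the force between two arcs of the polygon~\cite[Theorem 4]{GJJW}, and
discarding self-avoidance~\cite[Section 3]{JSW}. Applying them together makes
unfolding unnecessary.

Section~\ref{sec:model} sets up the model. Section~\ref{sec:asymptotes} treats
$f\to\infty$ and then $f\to-\infty$, and Section~\ref{sec:summary} contains some
closing comments.

\section{The model}\label{sec:model}

We keep the notation of~\cite{BES}. Fix integers $L\geq M\geq0$ with $L\geq1$,
and put
\[
\tube=\{(x,y,z)\in\mathbb Z^3: x\geq0,\ 0\leq y\leq L,\ 0\leq z\leq M\},
\qquad W=(L+1)(M+1).
\]
A \emph{polygon} $\pi$ is an unrooted, unoriented cycle in the lattice, which we
also view as a simple closed curve. Its \emph{length} $|\pi|$ is its number of
edges, and its \emph{span} $s(\pi)$ is the difference between its largest and
smallest $x$-coordinates. Lengths are even, and $n$ will always run through even
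integers.

Let $\Pt$ be the set of polygons in $\tube$ that meet the plane $x=0$, and let
$\mathcal P$ be the set of all polygons in $\mathbb Z^3$ up to translation. For
$f\in\mathbb R$ the partition functions are
\[
Z_{\tube,n}(f)=\sum_{\pi\in\Pt,\ |\pi|=n}e^{fs(\pi)},
\qquad
Z_n(f)=\sum_{\pi\in\mathcal P,\ |\pi|=n}e^{fs(\pi)},
\]
and the \emph{free energies} are
\begin{equation}\label{eqn:free}
\Ft(f)=\lim_{n\to\infty}\frac1n\log Z_{\tube,n}(f),
\qquad
\mathcal F(f)=\lim_{n\to\infty}\frac1n\log Z_n(f).
\end{equation}
These limits exist and are finite for every $f$, by~\cite{ASW} and~\cite{JOTW}
respectively. We quote nothing else about the model, and the remark at the end of
Section~\ref{sec:asymptotes} shows that even this is inessential.

\section{$f\to\pm\infty$ asymptotes}\label{sec:asymptotes}

\subsection{$f\to\infty$}

One chain of inequalities covers both the tube and the whole lattice.

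\begin{thm}\label{thm:plus}
For every tube and every $f$,
\[
\frac f2\leq\Ft(f)\leq\mathcal F(f)\leq\log\left(e^{f/2}+4+e^{-f/2}\right).
\]
In particular, $\Ft(f)-f/2$ and $\mathcal F(f)-f/2$ both tend to $0$ as
$f\to\infty$.
\end{thm}

\begin{proof}
For $n\geq4$ the set $\Pt$ contains a rectangle of length $n$ and span $n/2-1$.
Also, a polygon has at most $W$ translates in $\Pt$. Thus
$e^{f(n/2-1)}\leq Z_{\tube,n}(f)\leq WZ_n(f)$, which gives the first two
inequalities.

For the third, traverse a polygon $\pi$ of length $n$ from a vertex with least
$x$-coordinate. Let $\xi_i$ be the change in $x$ at step $i$, and suppose that
the greatest $x$-coordinate is first reached after $k$ steps, where $0\leq k<n$.
The first $k$ steps increase $x$ by $s(\pi)$, and the others decrease it by
$s(\pi)$. Hence
\[
e^{fs(\pi)}=\prod_{i\leq k}e^{f\xi_i/2}\prod_{i>k}e^{-f\xi_i/2}.
\]
The sequence of steps determines $\pi$ up to translation. We may therefore bound
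$Z_n(f)$ by summing the right-hand side over all $k$ and all $6^n$ sequences of
steps. Each factor sums to $e^{f/2}+4+e^{-f/2}$, so
$Z_n(f)\leq n(e^{f/2}+4+e^{-f/2})^n$.
\end{proof}

\subsection{$f\to-\infty$}

Let $\pi\in\Pt$, and take integers $k\geq 0$ and $r\geq1$ with
$k+r-1\leq s(\pi)$. The part of $\pi$ in the slab
$k-\frac12\leq x\leq k+r-\frac12$, up to translation in the $x$-direction, is
called an \emph{$r$-block}. For such a block $b$, let $h(b)=r$ be the number of
integer planes $x=j$ that it meets, and let $|b|$ be its total length, half-edges
included. Since each vertex accounts for two half-edges, $|b|$ is also the number
of vertices of $b$. Thus $|b|\leq Wr$, and $b$ is \emph{full} if $|b|=Wr$. There
are finitely many $r$-blocks for each $r$. Each polygon $\pi\in\Pt$ is itself a
block, with $h(\pi)=s(\pi)+1$.

Let $\bfull_{\tube,r}$ be the number of full $r$-blocks. A block is determined by
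the two blocks obtained on cutting it at a half-integer plane, so
$\bfull_{\tube,r+t}\leq\bfull_{\tube,r}\bfull_{\tube,t}$. Moreover
$\bfull_{\tube,r}\geq1$. Indeed the cross-section has a Hamiltonian path, so the
first $2r$ planes of $\tube$ are spanned by a copy of the rectangular grid with
$2r\times W$ vertices, and this grid has a Hamiltonian cycle. By Fekete's lemma
on subadditive sequences, the limit
\[
\betafull=\lim_{r\to\infty}\frac1r\log\bfull_{\tube,r}
\]
exists and is finite.

\begin{thm}\label{thm:minus}
For every tube, $\Ft(f)\geq(\betafull+f)/W$ for all $f$, and
\[
\lim_{f\to-\infty}\left(\Ft(f)-\frac fW\right)=\frac{\betafull}{W}.
\]
\end{thm}

Given real numbers $f$ and $\lambda$, assign to each block the weight
$w(b)=e^{fh(b)-\lambda|b|}$, and put
\[
B_r=\sum_{h(b)=r}w(b),
\qquad
G=\sum_{\pi\in\Pt}w(\pi)=e^f\sum_nZ_{\tube,n}(f)e^{-\lambda n}.
\]
By the root test,
\begin{equation}\label{eqn:root}
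G<\infty\ \text{ if }\lambda>\Ft(f),
\qquad
G=\infty\ \text{ if }\lambda<\Ft(f).
\end{equation}
We need two lemmas. The first cuts polygons into blocks, and the second closes
blocks into polygons.

\begin{lem}\label{lem:cut}
If $B_r<1$ for some $r$, then $\Ft(f)\leq\lambda$.
\end{lem}

\begin{proof}
Cut each polygon, from left to right, into $q\geq0$ $r$-blocks followed by one
$t$-block with $1\leq t\leq r$. The pieces determine the polygon, and its weight
is the product of theirs. So
\[
G\leq(B_1+\dots+B_r)\sum_{q\geq0}(B_r)^q<\infty,
\]
and~\eqref{eqn:root} applies.
\end{proof}

\begin{lem}\label{lem:close}
There is an integer $c$, depending only on the tube, such that every block $b$
occurs in a polygon $\pi_b\in\Pt$ with at most $c$ vertices outside $b$.
\end{lem}

\begin{proof}
When a block is cut out of a polygon, it leaves a \emph{left cap} and a
\emph{right cap}. Each cap is a union, possibly empty, of disjoint arcs with both
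ends on the adjacent cutting plane. The \emph{pairing} of a cap records which
pairs of positions $(y,z)$ are joined by its arcs. As there are only $W$
positions, there are finitely many pairings. For each pairing that arises from
some left cap, choose one such cap once and for all and call it \emph{standard}.
Do likewise on the right. Let $c$ be twice the largest number of vertices in a
standard cap.

Now take any polygon in which $b$ occurs. Replace each of its two caps by the
standard cap with the same pairing, translated along the tube to the appropriate
cutting plane. Every arc is replaced by an arc with the same ends, so the result
is still a single closed curve. It is self-avoiding, because the cutting planes
separate the two caps from $b$ and from each other. A translation in the
$x$-direction places it in $\Pt$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minus}]
\emph{Lower bound.} Fix $f$ and $\lambda>\Ft(f)$, so that $G<\infty$. The polygon
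$\pi_b$ has at most $c$ more vertices than $b$, and hence meets at most $c$ more
integer planes. It follows that $w(b)\leq e^{c(|f|+|\lambda|)}w(\pi_b)$. It also
follows that $b$ begins in one of the planes $x=0,\dots,c$ of $\pi_b$, so at most
$c+1$ different $r$-blocks give the same polygon. Summing over the full
$r$-blocks,
\[
\bfull_{\tube,r}\,e^{(f-W\lambda)r}\leq(c+1)\,e^{c(|f|+|\lambda|)}\,G .
\]
The right-hand side is finite and independent of $r$. Taking $r$th roots and
letting $r\to\infty$ gives $\betafull+f-W\lambda\leq0$. As $\lambda>\Ft(f)$ was
arbitrary, $\Ft(f)\geq(\betafull+f)/W$.

\emph{Upper bound.} Let $\gamma>\betafull$, and fix an $r$ with
$\bfull_{\tube,r}<e^{\gamma r}$. Take $\lambda=(\gamma+f)/W$. The weight of an
$r$-block is then
\[
w(b)=e^{-\gamma|b|/W}\,e^{f(Wr-|b|)/W}.
\]
This equals $e^{-\gamma r}$ if $b$ is full, and otherwise tends to $0$ as
$f\to-\infty$. Since $B_r$ is a finite sum,
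\[
\lim_{f\to-\infty}B_r=\bfull_{\tube,r}\,e^{-\gamma r}<1.
\]
By Lemma~\ref{lem:cut}, $\Ft(f)\leq(\gamma+f)/W$ for all sufficiently negative
$f$. Since $\gamma$ can be arbitrarily close to $\betafull$, the theorem follows.
\end{proof}

\begin{rmk*}
The existence of the limits~\eqref{eqn:free} is only a convenience.
Theorem~\ref{thm:plus} was proved by inequalities at finite $n$, and the proof of
Theorem~\ref{thm:minus} applies verbatim to the $\limsup$. Its lower bound holds
for the $\liminf$ too. To see this, push the lexicographically first edge in the
last plane of a polygon outwards by one unit, adding two edges. This map is
injective, so $Z_{\tube,n+2}(f)\geq e^fZ_{\tube,n}(f)$. For
$r=\lfloor(n-c)/W\rfloor$, the polygons $\pi_b$ of full $r$-blocks have lengths
between $n-c-W$ and $n$, and spans within $c$ of $r$. Hence
$Z_{\tube,n}(f)\geq C\,\bfull_{\tube,r}e^{fr}$ for all large $n$, with $C>0$
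independent of $n$.
\end{rmk*}

\section{Summary and Discussion}\label{sec:summary}

We have obtained both asymptotes of~\cite{BES}, for all tube sizes, by direct
counting. Under stretching the argument also bounds the error:
Theorem~\ref{thm:plus} gives $0\leq\Ft(f)-f/2\leq4e^{-f/2}$, uniformly in $L$ and
$M$. Under compression, Lemmas~\ref{lem:cut} and~\ref{lem:close} use nothing
about the cross-section except that it is finite. The rectangular shape was
needed only to exhibit a full $r$-block for each $r$.

It is conjectured in~\cite{BES} that $\betafull/W$ equals the growth rate per
edge of Hamiltonian polygons, those which are themselves full blocks. The present
argument does not settle this, because the standard caps of
Lemma~\ref{lem:close} may leave vertices vacant.

\begin{thebibliography}{99}

\bibitem{AL}
M. Aizenman and E. H. Lieb.
The third law of thermodynamics and the degeneracy of the ground state for
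lattice systems.
\emph{J. Stat. Phys.} 24 (1981), 279--297.

\bibitem{ASW}
M. Atapour, C. E. Soteros and S. G. Whittington.
Stretched polygons in a lattice tube.
\emph{J. Phys. A} 42 (2009), 322002.

\bibitem{Beaton}
N. R. Beaton.
The critical pulling force for self-avoiding walks.
\emph{J. Phys. A} 48 (2015), 16FT03.

\bibitem{BESabstract}
N. R. Beaton, J. Eng and C. E. Soteros.
Asymptotics of polygons in restricted geometries subject to a force.
\emph{DMTCS Proc.} BC (FPSAC 2016), 119--130.

\bibitem{BES}
N. R. Beaton, J. W. Eng and C. E. Soteros.
Polygons in restricted geometries subjected to infinite forces.
arXiv:1604.07465 (2016).

\bibitem{BO}
C. J. Bradly and A. L. Owczarek.
Squeezed self-avoiding walks in boxes and tubes.
arXiv:2612.27683 (2026).

\bibitem{GJJW}
A. J. Guttmann, E. J. Janse van Rensburg, I. Jensen and S. G. Whittington.
Polygons pulled from an adsorbing surface.
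arXiv:1702.06564 (2017).

\bibitem{JvR}
E. J. Janse van Rensburg.
\emph{The Statistical Mechanics of Interacting Walks, Polygons, Animals and
Vesicles}.
Oxford University Press, 2000.

\bibitem{JOTW}
E. J. Janse van Rensburg, E. Orlandini, M. C. Tesi and S. G. Whittington.
Knotting in stretched polygons.
\emph{J. Phys. A} 41 (2008), 015003.

\bibitem{JSW}
E. J. Janse van Rensburg, C. E. Soteros and S. G. Whittington.
Force-induced desorption of uniform block copolymers.
arXiv:2008.08699 (2020).

\bibitem{JW}
E. J. Janse van Rensburg and S. G. Whittington.
Adsorbed self-avoiding walks subject to a force.
arXiv:1307.6457 (2013).

\bibitem{RW}
G. Rychlewski and S. G. Whittington.
Self-avoiding walks and polymer adsorption: low temperature behaviour.
\emph{J. Stat. Phys.} 145 (2011), 661--668.

\end{thebibliography}

\end{document}
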